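\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\def\bR{{\mathbb{R}}}
\def\bZ{{\mathbb{Z}}}
\def\bN{{\mathbb{N}}}
\def\cH{{\mathcal{H}}}
\def\ve{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Azzam--Mourgoglou theorem]{A short proof of the
characterization of $1$-rectifiable doubling measures with connected supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam and Mourgoglou proved that a doubling measure on a connected metric space
is $1$-rectifiable exactly where its lower $1$-density is positive, up to a
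null set. We give a short, self-contained proof. The main step bounds the length
of a walk through a finite set by applying the intermediate value theorem to
distance functions and summing the measures of disjoint shells around the set.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $|x-y|$ for the distance in a metric space $X$ and $B_X(x,r)$ for its open
balls. A Borel measure $\mu$ with support $X$ is {\it doubling} if, for some
constant $C_\mu$,
\begin{equation}\label{e:doubling}
0<\mu(B_X(x,2r))\leq C_\mu\,\mu(B_X(x,r))<\infty
\quad\mbox{for all }x\in X,\ r>0.
\end{equation}
Garnett, Killip, and Schul \cite{GKS} discovered that a doubling measure on
$\bR^d$, $d\geq 2$, can be carried by countably many curves of finite length.
Such a measure need not be absolutely continuous with respect to the Hausdorff
measure $\cH^1$, so the appropriate notion of rectifiability is that of Federer
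\cite[3.2.14]{Federer}. We call a set {\it $\mu$-null} if it lies in a Borel set
of $\mu$-measure zero.

\begin{definition}
A Borel set $E\subseteq X$ is {\it $(\mu,1)$-rectifiable} if there are countably
many sets $A_i\subseteq\bR$ and Lipschitz maps $f_i:A_i\to X$ for which
$E\setminus\bigcup_i f_i(A_i)$ is $\mu$-null.
\end{definition}

In Euclidean space, Badger and Schul found a sufficient condition for this
property in \cite{BS2}, and a characterization for all Radon measures, involving
$\beta$-numbers, in \cite{BS3}. For doubling measures with connected support,
Azzam and Mourgoglou \cite{AM} showed that everything is decided by the
{\it lower $1$-density}
\[
\underline{D}^1(\mu,x):=\liminf_{r\to0}\frac{\mu(B_X(x,r))}{r}.
\]
The purpose of this note is to give a simpler proof of their theorem. They state
it for compact $E$, but we will not need that assumption.

\begin{theorem}[Main Theorem]
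Suppose that $\mu$ is a doubling measure and that its support $X$ is a connected
metric space. A Borel set $E\subseteq X$ is $(\mu,1)$-rectifiable if and only if
$\underline{D}^1(\mu,x)>0$ at $\mu$-almost every $x\in E$.
\end{theorem}

The difficulty lies in passing from density to rectifiability. The proof in
\cite{AM} embeds $X$ in a Banach space, introduces dyadic cubes on $X$, and
attaches bridges near the cubes in which the set is porous. A Carleson estimate
for these cubes bounds the length of the resulting set, an eight-step argument
shows that it is connected, and the parametrization theorem for continua of
finite length supplies the Lipschitz map. To our knowledge, this has been the
only proof in full generality. Bate and Valentine \cite{BV} proved a related
criterion in terms of connected tangent spaces, but its conclusion allows an
exceptional $\cH^1$-null set, which may have positive $\mu$-measure. Work of
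Balka and Keleti \cite{BK} handles the points where the upper local dimension of
$\mu$ is strictly less than $1$, see \cite[Corollary 1.2]{Badger}.

Our proof uses none of this machinery, because it works with a finite set $F$ of
points at which $\mu(B_X(x,r))\geq cr$. If $F$ falls into several blocks at
mutual distance at least $8r$, then connectedness provides, for each block, a
point at distance exactly $3r$ from it. The balls of radius $r$ about these
points are disjoint, have measure $\gtrsim r$, and lie in the shell
$\{2r<\dist(\cdot,F)<4r\}$. These shells are disjoint as $r$ runs over the powers
of $2$, and adding their measures bounds the length of a walk through $F$. The
only results we quote are the $5r$-covering lemma on the line and Tychonoff's
theorem.

Several ingredients come from earlier work. The reduction to a uniform lower
bound on $\mu$, and the idea that gaps in a set are paid for by the measure of
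nearby holes, are from \cite{AM}. Playing connectedness against a partition into
separated pieces is also central to \cite{BV}. We order $F$ by Prim's minimal
spanning tree algorithm \cite{Prim} and traverse each edge twice, as is standard
for the traveling salesman problem \cite{RSL}. Computing the weight of such a
tree by counting clusters at each scale is also well known, see \cite{CRT}. The
passage from finite to infinite sets is a variant of \cite[Lemma 3.1]{BK}. What
is added here is the estimate \eqref{e:shell} by disjoint shells, which replaces
both the Carleson estimate and the connectedness argument of \cite{AM}.

\section{Proof of the Main Theorem: Sufficiency of rectifiability}

That rectifiability forces positive lower density is a standard covering
argument, compare \cite[Lemma 2.7]{BS1} and \cite[Section 2]{AM}. We carry it out
in the domain of the Lipschitz map, so that the map need not be extended. The
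$5r$-covering lemma \cite[Theorem 1.2]{H} says that any family of open intervals
of bounded lengths has a countable disjoint subfamily whose concentric fivefold
enlargements cover the union of the family.

\begin{proposition}\label{p:easy}
If $\mu$ is a Borel measure on a metric space $X$, $A\subseteq\bR$, and
$f:A\to X$ is Lipschitz, then
$Z=\{x\in f(A):\underline{D}^1(\mu,x)=0\}$ is $\mu$-null.
\end{proposition}

\begin{proof}
After rescaling $A$ and cutting it into countably many pieces, we may assume that
$f$ is $1$-Lipschitz and $A\subseteq[0,1]$. Fix $\ve>0$. For each
$s\in f^{-1}(Z)$, choose $r_s\in(0,1)$ with $\mu(B_X(f(s),5r_s))<\ve r_s$. The
covering lemma gives a countable set $I\subseteq f^{-1}(Z)$ such that the
intervals $(s-r_s,s+r_s)$, $s\in I$, are disjoint and the intervals
$(s-5r_s,s+5r_s)$, $s\in I$, cover $f^{-1}(Z)$. The former lie in $(-1,2)$, so
$\sum_{s\in I}r_s\leq 3/2$. Since $f$ is $1$-Lipschitz, $Z$ is contained in the
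open set $\bigcup_{s\in I}B_X(f(s),5r_s)$, which has measure at most $3\ve/2$.
As $\ve$ was arbitrary, $Z$ is $\mu$-null.
\end{proof}

Applying this to each $f_i$ in the definition of rectifiability proves the
``only if'' part of the Main Theorem.

\section{Proof of the Main Theorem: Necessity of rectifiability}

From now on, $\mu$ and $X$ are as in the Main Theorem. The ``if'' part is an
immediate consequence of the next lemma.

\begin{lemma}\label{l:main}
The set $\{x\in X:\underline{D}^1(\mu,x)>0\}$ is a countable union of Lipschitz
images of subsets of $\bR$.
\end{lemma}

We deduce it from a quantitative statement.

\begin{lemma}\label{l:reduction}
Let $\xi_0\in X$ and $c,R>0$, and suppose that $E\subseteq B_X(\xi_0,R)$ satisfies
\begin{equation}\label{e:lower}
\mu(B_X(x,r))\geq cr\quad\mbox{for all }x\in E\mbox{ and }0<r\leq R.
\end{equation}
Then $E$ is a $1$-Lipschitz image of a subset of $[0,L]$, where
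\[
L=16\,C_\mu^2\,c^{-1}\mu(B_X(\xi_0,2R)).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:main} using Lemma \ref{l:reduction}]
Fix $\xi_0\in X$. For $j,k\in\bN$, Lemma \ref{l:reduction} applies to
\[
E_{j,k}=\{x\in B_X(\xi_0,k):\mu(B_X(x,r))\geq r/j\mbox{ for all }0<r\leq k\}.
\]
The lower density is positive at each point of $E_{j,k}$. Conversely, suppose
$\underline{D}^1(\mu,x)>0$ and take $k>|x-\xi_0|$. The ratio $\mu(B_X(x,r))/r$ is
bounded away from zero on some interval $(0,r_x)$, and it is at least
$\mu(B_X(x,r_x))/k>0$ for $r_x\leq r\leq k$. Hence $x\in E_{j,k}$ for large $j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:reduction}]
We may assume $E\neq\emptyset$. We look for the inverse of the parametrization.
Say that a real-valued function $\tau$ is {\it expanding} on $F\subseteq E$ if
\[
|x-y|\leq|\tau(x)-\tau(y)|\quad\mbox{for all }x,y\in F.
\]
If $\tau:E\to[0,L]$ is expanding on $E$, then it is injective and its inverse is
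a $1$-Lipschitz map of $\tau(E)$ onto $E$. In steps (a)--(c) we fix a nonempty
finite set $F\subseteq E$ and find an expanding function $F\to[0,L]$. Step (d)
passes to $E$.

\begin{enumerate}[(a)]
\item {\it A walk through $F$.} List the points of $F$ as $x_0,\dots,x_n$, taking
$x_0$ arbitrarily and $x_j$ to be a point of $F\setminus F_j$ nearest to
$F_j:=\{x_0,\dots,x_{j-1}\}$. Thus, for $1\leq j\leq n$,
\begin{equation}\label{e:cut}
t_j:=\dist(x_j,F_j)=\dist(F\setminus F_j,F_j)\in(0,2R).
\end{equation}
A {\it walk} is a finite sequence of points, and its {\it length} is the sum of
the distances between consecutive terms. Start with the one-term walk $x_0$. For
$j=1,\dots,n$ in turn, pick $y\in F_j$ with $|x_j-y|=t_j$ and replace one
occurrence of $y$ in the walk by $y,x_j,y$. The final walk visits all of $F$ and
has length $2\sum_j t_j$. Let $\tau(x)$ be the length traveled up to the first
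visit to $x$. By the triangle inequality, $\tau$ is expanding on $F$. So it is
enough to prove that $2\sum_j t_j\leq L$.

\medskip
\item {\it The estimate at one scale.} For $r>0$, set
$N(r)=\#\{j:t_j\geq 8r\}$ and
\[
S_r=\{w\in B_X(\xi_0,2R):2r<\dist(w,F)<4r\}.
\]
We claim that
\begin{equation}\label{e:shell}
c\,rN(r)\leq C_\mu^2\,\mu(S_r).
\end{equation}
We may assume $N(r)\geq1$, so that $4r<R$ by \eqref{e:cut}. Cut the list
$x_0,\dots,x_n$ just before each $x_j$ with $t_j\geq8r$. This divides $F$ into
$N(r)+1\geq2$ nonempty blocks. Points of different blocks lie on opposite sides
of some cut, so by \eqref{e:cut} their distance is at least $8r$.

Let $G$ be a block. The continuous function $\dist(\cdot,G)$ vanishes on $G$ and
is at least $8r$ on the other blocks. Since $X$ is connected, there is $z_G\in X$
with $\dist(z_G,G)=3r$. Every $w\in B_X(z_G,r)$ then satisfies
\[
2r<\dist(w,G)<4r,\qquad\mbox{and hence}\qquad\dist(w,F\setminus G)>4r.
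\]
Therefore the balls $B_X(z_G,r)$ belonging to different blocks are disjoint, and
all of them lie in $S_r$. Finally, choose $x\in G$ with $|x-z_G|=3r$. By
\eqref{e:lower} and \eqref{e:doubling},
\[
cr\leq\mu(B_X(x,r))\leq\mu(B_X(z_G,4r))\leq C_\mu^2\,\mu(B_X(z_G,r)).
\]
Summing over the blocks gives \eqref{e:shell}.

\medskip
\item {\it Summing over scales.} For any $t>0$, the numbers $2^k\leq t$,
$k\in\bZ$, add up to more than $t$. Moreover, the sets $S_{2^k}$ are disjoint
subsets of $B_X(\xi_0,2R)$. Thus
\begin{align*}
\sum_{j=1}^n\frac{t_j}{8}
&\leq\sum_{j=1}^n\ \sum_{k:\,2^k\leq t_j/8}2^k
=\sum_{k\in\bZ}2^kN(2^k)\\
&\stackrel{\eqref{e:shell}}{\leq}\frac{C_\mu^2}{c}\sum_{k\in\bZ}\mu(S_{2^k})
\leq\frac{C_\mu^2}{c}\,\mu(B_X(\xi_0,2R))=\frac{L}{16},
\end{align*}
which is the bound required in (a).

\medskip
\item {\it From finite sets to $E$.} By Tychonoff's theorem, the space $[0,L]^E$
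of all functions $E\to[0,L]$ is compact in the product topology. For a nonempty
finite set $F\subseteq E$, let $K_F$ consist of those functions that are expanding
on $F$. This set is closed, and it is nonempty because it contains the function
from (a) extended by zero. Since $K_{F\cup F'}\subseteq K_F\cap K_{F'}$, the sets
$K_F$ have the finite intersection property. Hence some $\tau$ belongs to all of
them, and this $\tau$ is expanding on $E$.\qedhere
\end{enumerate}
\end{proof}

This proves Lemma \ref{l:main} and, together with Proposition \ref{p:easy}, the
Main Theorem.

\begin{remark}
When the set $E$ in the Main Theorem is compact, the domains $A_i$ can be taken
compact. Indeed, the $1$-Lipschitz map onto $E\cap E_{j,k}$ given by Lemma
\ref{l:reduction} takes values in the complete space $E$, so it extends to the
closure of its domain. If $X$ is a subset of a normed space, extending affinely
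across the complementary intervals then gives curves of finite length in that
space.
\end{remark}

\end{document}
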